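\documentclass[prl,aps,twocolumn]{revtex4}
\usepackage{amsmath}
\usepackage{bm}

\def\suhe#1{{\noindent\bf#1:}}
\newcommand{\bs}{{\bf s}}
\newcommand{\bmm}{{\bf m}}
\newcommand{\tr}{{\rm tr}\,}

\begin{document}

\title{Loop expansion for the dipolar correlations of Ising and Heisenberg pyrochlore magnets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We develop a systematic expansion for the $T\to0$ spin correlations of the classical $O(N)$ pyrochlore antiferromagnet which works at fixed $N$, for every $N\ne2$. It is organised by the number of closed lattice loops, and its leading term is the $N=\infty$ correlator for all $N$. We show that the correlations are dipolar to all orders, with a pointwise remainder $O(r^{-5}\ln r)$. We also obtain the leading correction to the $N=\infty$ correlator in closed form, at all distances. At one loop it is dominated by an exchange of quadrupolar fluctuations, of strength $(N-4)^2/[(N-1)(3N-4)^2]$. For Ising spins the one-loop correction vanishes identically, which accounts for the unexpected accuracy of large-$N$ theory for spin ice and cubic ice. The leading corrections raise the dipolar amplitude by about $0.1\%$ for $N=1$ and lower it by about $1\%$ for $N=3$.
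\end{abstract}

\maketitle

\suhe{Introduction}
The ground states of the classical pyrochlore antiferromagnet are those in which every tetrahedron has zero total spin. Except for XY spins, the magnet is believed to explore these states without ordering as $T\to0$ \cite{moecha}. The constraint is a lattice Gauss law. Isakov, Gregor, Moessner and Sondhi \cite{igms}, and in parallel Henley \cite{henley}, argued that it makes the spin correlations dipolar.

The microscopic support given in Ref.~\cite{igms} was a sketched argument to all orders in $1/N$, together with simulations at $N=1$ and $3$. This leaves a gap. The $1/N$ series cannot be expected to pass the collinear ordering at $N=2$, so it says nothing about Ising spins and is at best marginal for Heisenberg spins. Yet the simulations found the $N=\infty$ correlator \cite{canals} accurate to $4.5\times10^{-4}$ at $N=1$, and apparently better there than at $N=3$. Under the name of the self-consistent Gaussian approximation, this correlator has since become a standard tool, justified by comparison with simulations \cite{conlon}. For ice it also follows from random walk \cite{villain} and cluster variation \cite{yoshida} approximations \cite{henley}. We are not aware of a calculation of the corrections to it, as a function of distance, at the physical values of $N$.

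Here we supply one, starting from two earlier ideas. One is Nagle's series for ice \cite{nagle}, later generalised as the loop calculus \cite{chertkov}, which corrects the Bethe approximation by closed graphs. The other is the $M$-layer construction \cite{vontobel,mori,altieri}. It embeds a lattice model in a family for which $M=1$ is the model itself, $M=\infty$ is its Bethe solution, and powers of $1/M$ count closed loops.

Below we (a) show that the $M=\infty$ saddle point is locally stable for every $N\neq2$ and gives the $N=\infty$ correlator, (b) prove that the correlations are dipolar to all orders in $1/M$, and (c) compute the first correction, which arises at one loop for $N\ge3$ and at two loops for $N=1$. Like the $1/N$ result that they extend, these are statements about the coefficients of a series. We do not prove that it converges at $M=1$, and the numbers we quote for $M=1$ are estimates from its leading terms.

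\suhe{Local constraints and layered magnets}
Unit spins $\bs_i$ with $N$ components live on the bonds $i$ of the diamond lattice, whose sites $u,v$ are the tetrahedra. We give the cubic cell side $4$. Bond $i$, oriented from the even to the odd sublattice, is then one of the vectors $d_i=(1,1,1)$, $(1,-1,-1)$, $(-1,1,-1)$, $(-1,-1,1)$. A tetrahedron has weight $w\propto\exp[-(\sum_i\bs_i)^2/2T]$. We write $\nu$ for the distribution of an isolated tetrahedron. Its one-spin marginals are uniform, and $\nu\propto\delta(\sum_i\bs_i)$ as $T\to0$.

Now place $M$ spins $\bs_i^a$ on each bond. Let $\phi_i$ collect the averages over $a$ of the orthonormal spherical harmonics $Y_\ell(\bs_i^a)$ with $1\le\ell\le\Lambda$. Its $\ell=1$ part is $\sqrt N\bmm_i$, where $\bmm_i=M^{-1}\sum_a\bs_i^a$. For $N=1$ there is no other harmonic. As the weight of a tetrahedron we take the average of $\prod_a w(\bs_1^a,\dots,\bs_4^a)$ at fixed $\phi_1,\dots,\phi_4$.

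At $M=1$ this is the pyrochlore magnet, for any cutoff $\Lambda$. When all harmonics are kept, the average runs over permutations of the layers, and we recover the annealed $M$-layer model. The cutoff serves to keep the number of fields finite, and will be removed in the explicit formulae. We study
\begin{equation}
C_{ij}=\langle\bmm_i\cdot\bmm_j\rangle/\langle\bmm_i^2\rangle ,
\label{eq:C}
\end{equation}
which equals $\langle\bs_i\cdot\bs_j\rangle$ at $M=1$.

The distribution of $\phi$ is proportional to $\prod_v\rho_v/\prod_i\rho_i$. Here $\rho_v$ is the law of $(\phi_1,\dots,\phi_4)$ for $M$ independent tetrahedra, and $\rho_i$ is that of $\phi_i$ for $M$ free spins. Both are laws of sample means, so their saddle point expansions \cite{daniels} give the action
\begin{align}
{\cal S}={}&\sum_v\left(MI_v+\tfrac12\ln\det V_v+\cdots\right)\nonumber\\
&-\sum_i\left(MI_i+\tfrac12\ln\det V_i+\cdots\right).
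\label{eq:action}
\end{align}
Each $I$ is the Legendre transform of a cumulant generating function. Each $V$ is the covariance of the harmonics in the ensemble tilted to have mean $\phi$. The omitted terms are of order $1/M$ and higher, and each involves a single tetrahedron. At $T=0$ the field obeys $(L\bmm)_v\equiv\sum_{i\in v}\bmm_i=0$. By the $1/M$ expansion we mean the Feynman expansion of Eq.~(\ref{eq:action}) about $\phi=0$, at $T=0$ on the infinite lattice.

For each spin component, the constraint on tetrahedron $v$ is solved by a polarisation vector:
\begin{equation}
m_i=d_i\cdot p_v,\qquad p_v=\tfrac14\sum_{i\in v}d_im_i .
\end{equation}

\suhe{$\bm M=\infty$}
Let $t_\ell=\langle Y_\ell(\bs_1)Y_\ell(\bs_2)\rangle_\nu$. In channel $\ell$, the $4\times4$ matrix $V_v$ has unit diagonal and off-diagonal entries $t_\ell$. The Hessian $\sum_vV_v^{-1}-1$ is therefore
\begin{equation}
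H_\ell=\frac{1+t_\ell}{1-t_\ell}-\frac{t_\ell\,L^TL}{(1-t_\ell)(1+3t_\ell)} .
\end{equation}
As $T\to0$ the constraint forces $t_1\to-1/3$ for every $N$. The second term of $H_1$ then imposes $L\bmm=0$, and the first equals $1/2$. With $P$ the projector on the kernel of $L$, we obtain
\begin{equation}
C^\infty=2P .
\end{equation}
Since $P_{ii}=1/2$, this is correctly normalised. It is the $N=\infty$ correlator of Refs.~\cite{canals,igms}.

In terms of the polarisations it becomes the $3\times3$ matrix
\begin{equation}
D(u,v)=\tfrac1{16}\sum_{i\in u,\,j\in v}d_i\,C^\infty_{ij}\,d_j^T .
\end{equation}
Explicitly, let $g$ be the Green function of the diamond lattice Laplacian, and let $i_\pm$ be the even and odd ends of bond $i$. Then
\begin{equation}
P_{ij}=\delta_{ij}-g_{i_+j_+}-g_{i_-j_-}+g_{i_+j_-}+g_{i_-j_+} .
\label{eq:P}
\end{equation}
As $g\simeq1/(\pi r)$, two spins at a large separation $x$, with $r=|x|$, have
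\begin{equation}
C^\infty_{ij}\simeq\frac2\pi\,\frac{3(d_i\cdot x)(d_j\cdot x)-(d_i\cdot d_j)r^2}{r^5}.
\end{equation}

We next show that all other channels are massive. Since $0\le L^TL\le8$ and $(1+t)(1+3t)-8t=(1-t)(1-3t)$, it suffices that $|t_\ell|<1/3$ for $\ell\ge2$.

Let $N\ge3$, $n=N-2$ and $z=\bs_1\cdot\bs_2$. For free spins $z$ has density $\propto(1-z^2)^{(n-1)/2}$. The density of the vector $\bs_3+\bs_4$ at $-\bs_1-\bs_2$ is $\propto(1-z)^{(n-1)/2}(1+z)^{-1/2}$. Under $\nu$, therefore, $z$ has density $\propto(1-z)^{n-1}(1+z)^{n/2-1}$, and integration by parts gives
\[
\langle(1-z^2)f'\rangle=\tfrac n2\langle(1+3z)f\rangle .
\]
Now $t_\ell=\langle Q_\ell(z)\rangle$, where the Gegenbauer polynomials, normalised by $Q_\ell(1)=1$, obey
\begin{align*}
(2\ell+n)\,zQ_\ell&=(\ell+n)Q_{\ell+1}+\ell Q_{\ell-1},\\
(2\ell+n)(1-z^2)Q_\ell'&=\ell(\ell+n)(Q_{\ell-1}-Q_{\ell+1}).
\end{align*}
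Taking $f=Q_\ell$ yields
\begin{equation}
t_{\ell+1}=\frac{\ell(2\ell-n)t_{\ell-1}-n(2\ell+n)t_\ell}{(\ell+n)(2\ell+3n)} .
\label{eq:rec}
\end{equation}
In particular
\begin{equation}
t_2=\frac19+\frac{8(4-N)}{9(N-1)(3N-4)},
\label{eq:t2}
\end{equation}
which lies in $(0,1/3)$ for $N>(1+\sqrt{17})/2\approx2.56$. The moduli of the two coefficients in Eq.~(\ref{eq:rec}) add up to less than one. By induction, $|t_\ell|<1/3$ for all $\ell\ge2$ and $N\ge3$.

Thus for $\ell\ge2$ each $H_\ell$ is gapped and of finite range, and its propagator decays exponentially. For Heisenberg spins $t_\ell=(-1)^\ell/(2\ell+1)$. At $N=2$, by contrast, $t_2=1$ and the quadrupolar channel is unstable, in agreement with the collinear order found there \cite{moecha}.

\suhe{$1/M$ expansion}
We now prove that, for $N\ne2$ and any $\Lambda$, every coefficient of the expansion is finite and
\begin{equation}
C_{ij}=A\,C^\infty_{ij}+O(r^{-5}\ln r)
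\label{eq:main}
\end{equation}
holds order by order, with a single amplitude $A=1+O(1/M)$.

By $O(N)$ symmetry, one-point functions vanish and different $\ell$ do not mix in the two-point function. Hence, up to its normalisation, $C$ is the Dyson series
\begin{equation}
C^\infty+C^\infty\Sigma C^\infty+C^\infty\Sigma C^\infty\Sigma C^\infty+\cdots,
\label{eq:dyson}
\end{equation}
where $\Sigma$ is the sum of one-particle irreducible graphs. There are finitely many of these at each order. The proof has two steps.

(I) {\em A graph for $\Sigma$ with external vertices at $0$ and $x$ converges absolutely, and is bounded by $r^{-9}$ times a power of $\ln r$.}

An $\ell=1$ line of length $y$ is $O((1+y)^{-3})$. A line with $\ell\ge2$ decays exponentially, so we may bound it by two such lines in parallel. Consider any cut separating the two external vertices. By irreducibility it contains at least two of the original lines. By the symmetry $\bs\to-\bs$, an odd number of its lines have odd $\ell$. If there are just two, one of them therefore has $\ell\ge2$. After the doubling, every such cut has at least three lines. By Menger's theorem there are three paths from $0$ to $x$ with no line in common.

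Fix the positions of the vertices, and let $R$ be the length of the longest line. Delete the longest line of each of the three paths. Delete also the longest line of the whole graph, if it is not among these. Each path has a line of length at least ${\rm const}\times r$, so the deleted lines contribute $O(r^{-6}R^{-3})$.

Every vertex is still connected to $0$ or to $x$. This is clear for vertices on the three paths. A component containing none of them could have been attached only by the fourth deleted line, which irreducibility forbids. We may thus choose a spanning forest rooted at $0$ and $x$, and bound all other lines by constants. Summing over positions from the leaves inwards costs $O(\ln R)$ per vertex. It remains to sum over the finitely many choices of deleted lines, and over dyadic ranges of $R\ge{\rm const}\times r$. This gives (I). If the external vertices coincide, deleting the longest line alone proves convergence.

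(II) {\em Such a self-energy changes only the amplitude of the dipolar tail.}

By (I), the $4\times4$ matrix $\Sigma(q)$ has five continuous derivatives. We take Fourier phases at the spin positions. Inversion about a spin preserves each sublattice, so $\Sigma(q)$ is even in $q$. Cubic symmetry gives $\Sigma_{ij}(0)=\sigma\delta_{ij}+\sigma'$.

The matrix $P(q)$ projects out the vectors $c_i=\cos(q\cdot d_i/2)$ and $\sin(q\cdot d_i/2)$. It is smooth away from the zone centre, near which its $k$th derivatives are $O(|q|^{-k})$. Since $Pc=0$,
\[
P\Sigma P=\sigma P+P\tilde\Sigma P,\qquad \tilde\Sigma=\Sigma-\sigma-\sigma'cc^T=O(q^2).
\]
Each order of Eq.~(\ref{eq:dyson}) is therefore a multiple of $P$, plus a remainder whose $k$th derivatives are $O(|q|^{2-k})$ for $k\le5$. Divide the remainder smoothly into dyadic shells $|q|\sim\epsilon$. After five integrations by parts, a shell contributes $O(\epsilon^5\min[1,(\epsilon r)^{-5}])$ in real space. The sum over shells is $O(r^{-5}\ln r)$. Dividing by the on-site value, as in Eq.~(\ref{eq:C}), proves Eq.~(\ref{eq:main}).

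To compute the corrections, note that a symmetric quadratic form on a single tetrahedron is a multiple of $\sum_{i\in v}\bmm_i^2$ when $L\bmm=0$. Such {\em local} terms in $\Sigma$ only rescale $C^\infty$, and drop out of Eq.~(\ref{eq:C}). Write the first nonlocal term, for one spin component, as
\[
m\cdot\Sigma m=M^{-k}\sum_{u\ne v}p_u^TK(u,v)\,p_v .
\]
Using $(C^\infty)^2=2C^\infty$ we find, at all distances,
\begin{equation}
C=C^\infty+C^\infty(\Sigma-\bar\Sigma)\,C^\infty+O(M^{-k-1}),
\label{eq:corr}
\end{equation}
where $\bar\Sigma=(\Sigma C^\infty)_{ii}$. To this order $A-1=2(\sigma-\bar\Sigma)$. There are two spins per tetrahedron, and a uniform field has $\sum_im_i^2=2\sum_vp_v^2$. Hence
\begin{equation}
A-1=M^{-k}\sum_{v\,(\ne u)}\left[\tfrac13\tr K-\tr(KD^T)\right].
\label{eq:A}
\end{equation}
It remains to find $K$.

\suhe{One loop}
Choose a background $\bmm$ with $L\bmm=0$ and vanishing higher moments. On each bond, orthonormalise the harmonics in the tilted ensemble, so that $V_i=1$. On the space of half-bonds $(u,i)$, the matrices $V_v$ form a block diagonal operator $V=1+{\cal R}$. Let $X$ exchange the two halves of each bond, and let $X_\pm=(1\pm X)/2$.

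The Hessian $H$ is the compression of $2V^{-1}-1=(1-{\cal R})V^{-1}$ to the range of $X_+$. The operator
\begin{equation}
(1-X{\cal R})V^{-1}=X_+(1-{\cal R})V^{-1}+X_-
\label{eq:block}
\end{equation}
is block triangular, with determinant $\det H$. The one-loop effective action is therefore
\begin{equation}
\Gamma_1=\tfrac12\ln\det H+\tfrac12\ln\det V=\tfrac12\ln\det(1-X{\cal R}).
\label{eq:zeta}
\end{equation}
This is the Bethe--zeta formula of Refs.~\cite{watanabe,mori}. We apply it at $T>0$, where $V$ is invertible, and then let $T\to0$.

In zero background, $G=(1-X{\cal R})^{-1}X$ has entries
\[
G_\ell(ui;vi')=\sum_{\rm paths}t_\ell^{\,{\rm length}-1}.
\]
The sum is over non-backtracking paths which leave $u$ along $i$ and enter $v$ along $i'$. It converges even at $t_1=-1/3$, because the walk is transient in three dimensions. The second variation of ${\cal R}$ gives only local terms. The nonlocal quadratic part of $\Gamma_1$ is thus contained in $-\frac14\tr(G\,\delta{\cal R}\,G\,\delta{\cal R})$, with $\delta{\cal R}$ linear in $\bmm$.

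To that order, the tilted tetrahedron has the law $\nu\,(1+\frac{3N}4\sum_k\bmm_k\cdot\bs_k)$. Given $\bs_i$ and $\bs_j$, each remaining spin has mean $-(\bs_i+\bs_j)/2$ under $\nu$. The law of the pair thus acquires a factor $1+{\bf a}_{ij}\cdot\bs_i+{\bf a}_{ji}\cdot\bs_j$, with
\[
{\bf a}_{ij}=\tfrac{9N}8\left(\bmm_i+\tfrac13\bmm_j\right).
\]
The law of one spin acquires $1+N\bmm\cdot\bs$. Gram--Schmidt orthonormalisation then subtracts from $Y_{\ell+1}$ the degree $\ell$ part of $N(\bmm\cdot\bs)Y_{\ell+1}$. As a result $\delta{\cal R}$ connects only neighbouring degrees. Between $Y_\ell(\bs_i)$ and $Y_{\ell+1}(\bs_j)$ it equals
\begin{align*}
&\left[t_{\ell+1}{\bf a}_{ij}+t_\ell({\bf a}_{ji}-N\bmm_j)\right]\cdot\langle Y_\ell\,\bs\,Y_{\ell+1}\rangle\\
&\qquad=\left(t_{\ell+1}+\tfrac13t_\ell\right){\bf a}_{ij}\cdot\langle Y_\ell\,\bs\,Y_{\ell+1}\rangle ,
\end{align*}
where the average is over a free spin.

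By the addition theorem and the recursion for $zQ_\ell$, the sum of $\langle Y_\ell s^\alpha Y_{\ell+1}\rangle\langle Y_\ell s^\beta Y_{\ell+1}\rangle$ over both multiplets is $\delta_{\alpha\beta}\binom{\ell+N-2}{\ell}/N$. Each pair of degrees occurs twice in the trace. Equating the result to $-\frac N2\sum_{u\neq v}p_u^TKp_v$ for each spin component, we arrive at $k=1$ and
\begin{align}
K(u,v)={}&\sum_{\ell\ge1}\kappa_\ell\sum_{i\ne j,\;i'\ne j'}G_\ell(ui;vi')\,G_{\ell+1}(uj;vj')\nonumber\\
&\times\left(d_i+\tfrac13d_j\right)\left(d_{i'}+\tfrac13d_{j'}\right)^T,
\label{eq:K1}\\
\kappa_\ell={}&\frac{81}{64}\binom{\ell+N-2}{\ell}\left(t_{\ell+1}+\tfrac13t_\ell\right)^2 .\nonumber
\end{align}
The sum runs up to $\ell=\Lambda-1$. The two paths form a closed loop, of at least six bonds, so they carry at least four factors of $t$. For $N=3$ the terms fall off as $\ell^{-5}$, and we can set $\Lambda=\infty$.

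The leading term pairs a spin fluctuation with a quadrupolar one. From Eq.~(\ref{eq:t2}),
\begin{equation}
\kappa_1=\frac{(N-4)^2}{(N-1)(3N-4)^2}.
\label{eq:kappa}
\end{equation}
This equals $1/50$ at $N=3$, vanishes at $N=4$, stays below $0.006$ for all larger $N$, and behaves as $1/(9N)$ at large $N$.

This term can be expressed through $D$. Inverting Eq.~(\ref{eq:block}) shows that the propagator, written on half-bonds, is $V+VGV$. For $\ell=1$, $V$ acts as $4/3$ on vectors whose entries sum to zero, so $\sum_{ii'}d_iG_1(ui;vi')d_{i'}^T=9D(u,v)$ for $u\ne v$. Let $\Pi_j$ be the projector transverse to $d_j$, so that $\Pi_jd_i=d_i+d_j/3$ for $i\ne j$. The $\ell=1$ term of Eq.~(\ref{eq:K1}) becomes
\begin{equation}
9\kappa_1\sum_{j,j'}G_2(uj;vj')\,\Pi_jD(u,v)\Pi_{j'} .
\label{eq:K1b}
\end{equation}

Ising spins have no harmonic with $\ell\ge2$, so that $\delta{\cal R}=0$. {\em The one-loop correction to the $N=\infty$ correlator vanishes for $N=1$, at every distance.}

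\suhe{Two loops for $\bm N=1$}
For Ising spins the action is even in $m$. The only nonlocal graph of order $M^{-2}$ is then the one in which two quartic vertices are joined by three lines.

The six ground states of a tetrahedron have $p=\pm\hat x,\pm\hat y,\pm\hat z$. Their cumulant generating function is
\[
\ln\Big(\tfrac13\sum_a\cosh h_a\Big)=\tfrac16h^2-\tfrac1{36}\sum_{a<b}h_a^2h_b^2+\cdots,
\]
where $a,b$ now label Cartesian components. Hence $I_v=\frac32p^2+\frac94\sum_{a<b}p_a^2p_b^2+\cdots$, while $I_i=\frac12m_i^2+\frac1{12}m_i^4+\cdots$. Sharing each bond between its two tetrahedra, we get
\[
I_v-\tfrac12\sum_{i\in v}I_i=\tfrac12p^2+\tfrac58(p^2)^2-\tfrac{19}{24}\sum_ap_a^4+\cdots .
\]
The gradient of the quartic part is $O_a=\frac52p_ap^2-\frac{19}6p_a^3$. The graph has $k=2$, and $K_{ab}(u,v)$ is the sum of those Wick contractions of $O_a(u)O_b(v)$ which join $u$ to $v$ by three propagators $D$. This gives
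\begin{align}
K_{ab}={}&\tfrac{25}2\left[D_{ab}\,\tr(DD^T)+2(DD^TD)_{ab}\right]+\tfrac{361}6(D_{ab})^3\nonumber\\
&-\tfrac{95}2D_{ab}\left[(DD^T)_{aa}+(D^TD)_{bb}\right],
\label{eq:K2}
\end{align}
with no sum over $a$ or $b$. It decays as $r^{-9}$, in accord with (I).

The coefficients are large, but their effect cancels in the absence of loops. On a tree, $D=3^{-h}\hat n\hat n'^T$ at a distance of $h$ bonds, where $\hat n$ and $\hat n'$ are unit vectors along the first and last bonds of the path. Then $K=6(13/9)^2\,27^{-h}\hat n\hat n'^T$. Since $\hat n\cdot\hat n'$ averages to $3^{1-h}$ over the paths, every shell contributes zero to Eq.~(\ref{eq:A}), as it must. On the diamond lattice a small residue survives.

To evaluate it we need $g$. On the sublattice of the origin it is one third of the face-centred cubic random walk Green function \cite{green}:
\[
\begin{array}{lll}
g_{000}=.448220,&g_{220}=.114887,&g_{400}=.076645,\\
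g_{422}=.065156,&g_{440}=.056963,&g_{620}=.049893,\\
g_{444}=.046121,&g_{642}=.042651,&g_{660}=.037657.
\end{array}
\]
On the other sublattice $g$ is the mean of its four neighbouring values. Equation (\ref{eq:P}) then leads to Table~\ref{tab}. The first six shells add up to $A-1\approx1.15\times10^{-3}/M^2$.

\begin{table*}
\caption{The matrix $D(0,v)$ for the first six shells of the diamond lattice. The other entries are $D_{yy}=D_{xx}$, $D_{yx}=D_{xy}$, $D_{yz}=D_{xz}$ and $D_{zy}=D_{zx}$. The last column is the contribution of the whole shell to $10^3M^2(A-1)$ for Ising spins, from Eqs.~(\ref{eq:A}) and (\ref{eq:K2}).}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lrrrrrrr}
$v$&sites&$D_{xx}$&$D_{zz}$&$D_{xy}$&$D_{xz}$&$D_{zx}$&contribution\\
\hline
$(1,1,1)$&4&$0.10533$&$0.10533$&$0.11400$&$0.11400$&$0.11400$&$-0.98$\\
$(2,2,0)$&12&$0.02487$&$-0.04973$&$0.04399$&$-0.03647$&$0.03647$&$3.31$\\
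$(1,1,-3)$&12&$-0.02774$&$0.01735$&$0.02493$&$-0.00293$&$-0.00293$&$-2.26$\\
$(0,0,4)$&6&$-0.00574$&$0.01149$&$0$&$0$&$0$&$-0.02$\\
$(3,3,1)$&12&$0.00983$&$0.00452$&$0.01320$&$0.00935$&$0.00935$&$1.13$\\
$(2,2,4)$&24&$-0.00299$&$0.00598$&$0.00111$&$0.00862$&$0.00200$&$-0.03$
\end{tabular}
\end{ruledtabular}
\end{table*}

The loop series \cite{nagle,chertkov} provides an independent check of the sign and size. In it, a site with two occupied bonds has weight $-1/3$. A site with only bond $i$ empty has weight $\langle\prod_{j\ne i}(s_j-m_j)\rangle=2m_i/3$ to first order. The smallest graph with two sites of the second kind consists of two hexagons sharing two bonds. Its weight is $-\frac49\,3^{-7}m_im_j\approx-2\times10^{-4}m_im_j$, where $i$ and $j$ are three steps apart on a straight chain of spins. For this pair $d_i\cdot d_j=-1$ and $C^\infty_{ij}=-0.0415$. There are twelve choices of $v$, so this graph alone contributes $0.7\times10^{-3}$ to Eq.~(\ref{eq:A}).

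\suhe{Comparison to Monte Carlo simulations}
We now set $M=1$ in the leading corrections. For Heisenberg spins, Eq.~(\ref{eq:K1b}) can be evaluated from Table~\ref{tab}. Quadrupolar paths of one, two and three bonds contribute $-4.3$, $-3.3$ and $+0.1$ to $10^3(A-1)$. The terms of Eq.~(\ref{eq:K1}) with $\ell\ge2$, restricted to single hexagons, add $-1.0$. These truncated sums give the estimates
\begin{equation}
A\approx1.001\quad(N=1),\qquad A\approx0.99\quad(N=3).
\end{equation}

They account for the two surprises in the simulations of Ref.~\cite{igms}. First, the Ising correlator departs from the $N=\infty$ one only through graphs with at least two loops, whose weights start at $2\times10^{-4}$. This is the scale of the largest reported deviation, $4.5\times10^{-4}$. Second, the Heisenberg correlator is corrected already by single hexagons, so it should agree less well even though $N$ is larger. The data suggested this, although they could not resolve it from finite-temperature errors. We have not made a point by point comparison.

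For cubic ice, the mean square total dipole per molecule, in units of the squared molecular dipole, is $3A\approx3.003$. Series and simulations have long placed this factor close to $3$ \cite{ice}. Two further predictions could be tested directly. The deviation of $A$ from one has opposite signs for Ising and Heisenberg spins. By Eq.~(\ref{eq:kappa}), the $O(4)$ magnet should lie much closer to the $N=\infty$ result than the Heisenberg magnet does.

\suhe{Applicability to other models}
The results for $N=1$ hold equally for nearest-neighbour spin ice. Step (I) used only the locality of the action, spin reversal symmetry and the decay of the propagators. It therefore extends to other three-dimensional networks of corner-sharing simplices whose higher harmonics are massive. The removal of local terms also used the full symmetry of the tetrahedron. In hexagonal ice this symmetry is lower, and a uniaxial local term is allowed at one loop.

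Finally, the expansion omits effects which are exponentially small in $M$, including those of flux quantisation for Ising spins. These are known to matter for discrete models in two dimensions \cite{igms}. In three dimensions they are expected to leave the dipolar form intact. A non-perturbative proof of this for the Ising and Heisenberg pyrochlore magnets remains open.

\end{document}
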